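\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{question}{Question}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\occ}{occ}

\title{Deciding Conjugacy of a Rational Relation via Traces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Call a relation on words conjugate when the two components of each of its pairs agree up to a cyclic shift. Aiswarya, Manuel and Sunny proved that this property is decidable for rational relations, by developing a structure theory of sumfree expressions. We give a short proof that needs only a halving argument and linear algebra. It rests on two facts.
\begin{enumerate}
\item Non-conjugate words of length at most $N$ have different traces under some matrix representation of dimension at most $\log_2(2N)$.
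\item If a transducer with $n$ states produces a pair of words with different traces in dimension $r$, then it does so using fewer than $2nr^2$ transitions.
\end{enumerate}
Hence a shortest counterexample to conjugacy has $O(n\log^2 n)$ transitions, and exhaustive search decides the problem. A separate argument, adapted from Gr\"unbaum and Moore, lowers the dimension to $9$ and gives a polynomial-time algorithm.
\end{abstract}

\section{Introduction}

Two words $u$ and $v$ over a finite alphabet $A$ are \emph{conjugate} if $u=xy$ and $v=yx$ for some words $x,y$. The best known invariant of conjugacy is the trace. Let $\mu$ be a morphism from $A^*$ to the multiplicative monoid of $r\times r$ matrices over a field; we call $r$ its \emph{dimension}. Then
\begin{equation}\label{eq:trace}
\tr\mu(xy)=\tr\mu(yx)\qquad\text{for all }x,y\in A^*.
\end{equation}
We say that $\mu$ \emph{separates} $u$ and $v$ if $\tr\mu(u)\neq\tr\mu(v)$. By \eqref{eq:trace}, separated words are never conjugate.

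We use this invariant to test infinitely many pairs at once. A relation $R\subseteq A^*\times A^*$ is \emph{conjugate} if $u$ and $v$ are conjugate for every $(u,v)\in R$. It is \emph{rational} if it is denoted by a rational expression over pairs of words or, equivalently, if it is defined by a finite transducer.

\begin{example}
The expression $(\epsilon,b)(a,a)^*(b,\epsilon)(a,a)^*$ denotes $\{(a^iba^j,\,ba^{i+j})\mid i,j\ge0\}$. This relation is conjugate, although the shifts it needs are unbounded in both directions. The relation $(a,a)^*(bc,cb)^*$ is a product of two conjugate relations, but it contains the non-conjugate pair $(aabc,aacb)$.
\end{example}

Conjugacy of rational relations arises, for instance, in deciding whether two transducers are at finite edit distance \cite{edit}. Our purpose is to give a simple proof of the main theorem of Aiswarya, Manuel and Sunny \cite{AMS}.

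\begin{theorem}[\cite{AMS}]\label{thm:main}
There is an algorithm that, given a rational relation, decides whether it is conjugate.
\end{theorem}

The procedure in \cite{AMS} takes exponential time in general and polynomial time on sumfree expressions. With one more lemma, our method covers both bounds.

\begin{theorem}\label{thm:poly}
Whether a rational relation, given by an expression or by a transducer, is conjugate can be decided in polynomial time.
\end{theorem}

\subsection{Conjugacy of a Transducer}

A \emph{transducer} is a finite directed graph whose vertices are \emph{states}, some marked initial and some final, and whose edges are \emph{transitions} labelled by pairs of words. A \emph{run} is a path, possibly empty, and its \emph{label} is the componentwise product of the labels along it. A run is \emph{accepting} if it leads from an initial state to a final state. The transducer defines the set of labels of its accepting runs.

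We assume throughout that each component of a transition label is a letter or $\epsilon$. Any rational expression or transducer can be put in this form in polynomial time, by the usual translation of expressions into automata and by subdividing transitions. The label of a run with $N$ transitions then consists of two words of length at most $N$.

A \emph{counterexample} is an accepting run whose label is not a conjugate pair. To prove Theorem~\ref{thm:main} it is enough to bound the length of a shortest counterexample. We do so by answering two independent questions.

\begin{question}\label{q:dim}
In what dimension can two non-conjugate words of length at most $N$ be separated?
\end{question}

\begin{question}\label{q:run}
Given a morphism of dimension $r$, how long can a shortest accepting run with a separated label be?
\end{question}

The answers are at most $\log_2(2N)$ and less than $2nr^2$, where $n$ is the number of states. For a shortest counterexample, with $N$ transitions, they combine to give $N<2n\log_2^2(2N)$. This inequality bounds $N$.

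\subsection{Related Work}

\paragraph{Common Witnesses:}
The closest work is \cite{AMS}, which contains the only earlier proof of Theorem~\ref{thm:main} known to us. It rewrites the input as a sum of sumfree expressions. It then characterises the conjugate ones, chiefly through \emph{common witnesses}: words $z$ such that $uz=zv$ for all pairs $(u,v)$, or $zu=vz$ for all pairs. This takes a long analysis of how periodic blocks can overlap. We neither use nor reprove that characterisation, which gives structural information beyond decidability. The conclusion of \cite{AMS} asks for a proof by automata and for the complexity of the problem. We supply such a proof and a polynomial upper bound. Dartois, H\'eam, Jecker and Vescovo \cite{DHJV} obtain short counterexamples for a related property, conjugacy of loops by a prescribed shift.

\paragraph{Reconstruction of Cyclic Words:}
The halving argument of Lemma~\ref{lem:halving} is well known. It underlies Vishkin's deterministic sampling \cite{Vishkin} and appears in the study of witness sets \cite{KLRS}. Logarithmic bounds for reconstruction up to a group action go back to Alon, Caro, Krasikov and Roditty \cite{ACKR}. Gr\"unbaum and Moore \cite{GM} showed that correlations of order at most six determine a periodic rational sequence up to a shift; see also \cite{Pebody}. Lemma~\ref{lem:nine} is a weaker form of their theorem, which we prove by their Fourier method. It is used only for Theorem~\ref{thm:poly}.

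\paragraph{Weighted Automata:}
Lemma~\ref{lem:short} is the classical dimension argument for weighted automata, originating with Sch\"utzenberger \cite{Sch}. The basis computation in Section~\ref{sec:poly} is its algorithmic form, as in Tzeng \cite{Tzeng}. Encoding words by matrices is also an established way to decide equivalence of transducers; see, for example, \cite{SMK}.

\paragraph{Others:}
Lawton, Louder and McReynolds \cite{LLM} study the separation of conjugacy classes by traces in free groups. We need only words without inverses. Our contribution is to read counts of cyclic patterns off the traces of small matrices, and to play the dimension of these matrices against the length of a shortest counterexample.

\subsection{Organisation of the Paper}

Section~\ref{sec:tools} introduces patterns. Sections~\ref{sec:sep} and~\ref{sec:short} answer Questions~\ref{q:dim} and~\ref{q:run}, and Section~\ref{sec:decide} deduces Theorem~\ref{thm:main}. That proof is complete at this point and relies on no cited result. Section~\ref{sec:poly} proves Theorem~\ref{thm:poly}, and Section~\ref{sec:conclusion} concludes.

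\section{Combinatorial Tools on Cyclic Shifts}\label{sec:tools}

For a word $u=u_0\cdots u_{L-1}$ and $0\le s<L$, let $u^{(s)}=u_s\cdots u_{L-1}u_0\cdots u_{s-1}$. These \emph{cyclic shifts} of $u$ are exactly the words conjugate to $u$.

\begin{definition}[Pattern]
A \emph{pattern} is a word over $A\cup\{\diamond\}$, where $\diamond$ is a new symbol called a \emph{hole}. Its \emph{rank} is the number of positions that are not holes. A word \emph{matches} a pattern of the same length if the two agree at all these positions. For a pattern $P$ and a word $u$, both of length $L\ge1$, let
\[
\occ(P,u)=\#\{\,s \mid 0\le s<L\text{ and }u^{(s)}\text{ matches }P\,\}.
\]
\end{definition}

Shifting $P$ cyclically does not change $\occ(P,u)$.

\begin{lemma}[Halving Lemma]\label{lem:halving}
Let $u$ and $v$ be non-conjugate words of the same length $L$. Then $\occ(P,u)\ne\occ(P,v)$ for some pattern $P$ of length $L$ and rank $r$, where $1\le r\le\log_2(2L)$.
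\end{lemma}

\begin{proof}
Let $S$ be the set of all cyclic shifts of $u$ and of $v$, so that $2\le|S|\le 2L$. Start with the pattern $\diamond^L$, which every word of $S$ matches. As long as two or more words of $S$ match the current pattern, choose a position at which they do not all agree. This position is a hole. Fill it with a least frequent letter among those that the matching words have there. At least one of these words still matches, and at most half of them do.

After $r$ rounds, with $1\le r\le\log_2(2L)$, exactly one word of $S$ matches the resulting pattern $P$. As $u$ and $v$ are not conjugate, this word is a cyclic shift of exactly one of them. So exactly one of $\occ(P,u)$ and $\occ(P,v)$ is zero.
\end{proof}

\section{Separation Theorem}\label{sec:sep}

The answer to Question~\ref{q:dim} is the following.

\begin{theorem}[Separation Theorem]\label{thm:sep}
Any two non-conjugate words of length at most $N$ are separated by a morphism of dimension at most $\log_2(2N)$.
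\end{theorem}

We use a small weighted automaton that records the lengths of the gaps in a pattern as exponents of variables.

\begin{definition}[Cycle Morphism]
Let $a_1,\dots,a_r$ be letters, $r\ge1$, and let $x_1,\dots,x_r$ be commuting variables. Form a graph on the vertices $1,\dots,r$, taken modulo $r$, with two edges for each $i$:
\begin{itemize}
\item a \emph{loop} at $i$, which has weight $x_i$ and can read any letter;
\item a \emph{step} from $i-1$ to $i$, which has weight $1$ and can read only $a_i$.
\end{itemize}
(For $r=1$ these are still two distinct edges.) For $a\in A$, let $\mu(a)$ be the matrix whose $(i,j)$ entry is the total weight of the edges from $i$ to $j$ that can read $a$. This defines the \emph{cycle morphism} $\mu$ of $a_1,\dots,a_r$, of dimension $r$ over the field $\mathbb Q(x_1,\dots,x_r)$.
\end{definition}

Let the weight of a walk be the product of the weights of its edges. Expanding the matrix product shows that $\tr\mu(u)$ is the sum of the weights of all closed walks that read $u$.

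\begin{example}
The cycle morphism of $a,b$ over the alphabet $\{a,b,c\}$ is given by
\[
\mu(a)=\begin{pmatrix}x_1&0\\1&x_2\end{pmatrix},\qquad
\mu(b)=\begin{pmatrix}x_1&1\\0&x_2\end{pmatrix},\qquad
\mu(c)=\begin{pmatrix}x_1&0\\0&x_2\end{pmatrix}.
\]
Here $\tr\mu(aabc)=x_1^4+x_2^4+x_1x_2+x_2^2$ and $\tr\mu(aacb)=x_1^4+x_2^4+x_1x_2+x_1^2$. The coefficient of $x_2^2$ counts the pattern $ab{\diamond}{\diamond}$, which occurs cyclically in the first word only.
\end{example}

\begin{lemma}[Counting Lemma]\label{lem:count}
Let $u$ and $v$ be words.
\begin{enumerate}
\item If $|u|\ne|v|$, then every cycle morphism separates $u$ and $v$.
\item If $|u|=|v|$ and $\occ(P,u)\neq\occ(P,v)$ for a pattern $P$ of rank $r\ge1$, then some cycle morphism of dimension $r$ separates $u$ and $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The polynomial $\tr\mu(u)$ has degree exactly $|u|$. Indeed, no walk reading $u$ has a weight of higher degree, repeating the loop at $1$ gives $x_1^{|u|}$, and no terms cancel.

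2. After a cyclic shift of $P$ we may write $P=a_1\diamond^{d_1}\cdots a_r\diamond^{d_r}$. Let $\mu$ be the cycle morphism of $a_1,\dots,a_r$. It suffices to show that the coefficient of $x_1^{d_1}\cdots x_r^{d_r}$ in $\tr\mu(w)$ is $\occ(P,w)$, for every word $w$ of length $L=|P|$.

A closed walk of length $L$ with this weight has $d_i$ loops at each $i$, and hence exactly $r$ steps. So it goes round the cycle once. It is therefore a rotation of the walk
\[
\text{step to }1,\quad d_1\text{ loops},\quad \text{step to }2,\quad d_2\text{ loops},\quad\dots,\quad\text{step to }r,\quad d_r\text{ loops}.
\]
There are $L$ such rotations, one for each value $s\in\{0,\dots,L-1\}$ of the number of edges preceding the step to $1$. The rotation with value $s$ can read $w$ if and only if the displayed walk can read $w^{(s)}$, that is, if and only if $w^{(s)}$ matches $P$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sep}]
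The two words are distinct, so $N\ge1$. If their lengths differ, a cycle morphism of dimension $1$ separates them by Lemma~\ref{lem:count}(1). Otherwise, apply Lemma~\ref{lem:count}(2) to the pattern given by Lemma~\ref{lem:halving}.
\end{proof}

\section{Existence of a Short Separated Run}\label{sec:short}

We turn to Question~\ref{q:run}. Fix a morphism $\mu$ of dimension $r$ over a field $K$. The \emph{vector} of a run with label $(u,v)$ is the pair $(\mu(u),\mu(v))$, viewed as an element of $K^{2r^2}$. The run is \emph{separated} if $\mu$ separates $u$ and $v$.

\begin{lemma}[Short Run Lemma]\label{lem:short}
If a transducer with $n$ states has a separated accepting run, then it has one with fewer than $2nr^2$ transitions.
\end{lemma}

\begin{proof}
Let $\pi$ be a shortest separated accepting run, and suppose that it has at least $2nr^2$ transitions. Counting the empty one, $\pi$ has more than $2nr^2$ prefixes, so more than $2r^2$ of them end in the same state $q$. Their vectors are linearly dependent. Hence one of these prefixes, say $\sigma$, has a vector that is a linear combination of the vectors of shorter prefixes ending in $q$.

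Write $\pi=\sigma\tau$, let $(u',v')$ be the label of $\tau$, and consider the linear form
\[
\lambda(X,Y)=\tr\bigl(X\mu(u')\bigr)-\tr\bigl(Y\mu(v')\bigr).
\]
If $\sigma'$ is a shorter prefix ending in $q$, then $\sigma'\tau$ is an accepting run shorter than $\pi$, so it is not separated. This says that $\lambda$ vanishes on the vector of $\sigma'$. By linearity, $\lambda$ vanishes on the vector of $\sigma$. Thus $\pi$ is not separated, a contradiction.
\end{proof}

\section{Deciding Conjugacy of a Rational Relation}\label{sec:decide}

\begin{theorem}[Short Counterexample Theorem]\label{thm:bound}
If a transducer with $n$ states has a counterexample, then it has one with fewer than $8n(6+\log_2 n)^2$ transitions.
\end{theorem}

\begin{proof}
Let $N$ be the number of transitions of a shortest counterexample. By Theorem~\ref{thm:sep}, this run is separated by a morphism of dimension $r\le\log_2(2N)$. By Lemma~\ref{lem:short}, the same morphism separates an accepting run with fewer than $2nr^2$ transitions. By \eqref{eq:trace}, that run is also a counterexample. The minimality of $N$ now gives
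\begin{equation}\label{eq:boot}
N<2n\log_2^2(2N).
\end{equation}
Since $\log_2 t\le t$ for $t>0$, we have $\log_2(2N)\le4(2N)^{1/4}$. So \eqref{eq:boot} implies $N<32n\sqrt{2N}$, that is, $N<2^{11}n^2$. Substituting this in the right-hand side of \eqref{eq:boot} gives the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Build a transducer for the relation, and let $n$ be its number of states. List its finitely many accepting runs with fewer than $8n(6+\log_2n)^2$ transitions. Answer YES if all their labels are conjugate pairs, and NO otherwise. The answer is correct by Theorem~\ref{thm:bound}.
\end{proof}

This algorithm runs in exponential time, and the bound also places the problem in coNP. It never constructs a matrix: the morphism depends on the unknown counterexample, but only its dimension enters the bound.

\section{Deciding Conjugacy in Polynomial Time}\label{sec:poly}

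For Theorem~\ref{thm:poly} we replace the logarithm in Lemma~\ref{lem:halving} by a constant. We use two standard facts. First, a rational polynomial that vanishes at one root of unity of order $d$ vanishes at all of them, because cyclotomic polynomials are irreducible. Second, by the Chinese remainder theorem, finitely many congruences $s\equiv s_d\pmod d$ have a common solution provided $s_d\equiv s_e\pmod{\gcd(d,e)}$ for all moduli $d,e$ involved.

\begin{lemma}[Nine Letter Lemma, after \cite{GM}]\label{lem:nine}
Let $u$ and $v$ be words of length $L\ge1$. If $\occ(P,u)=\occ(P,v)$ for all patterns $P$ of length $L$ and of rank between $1$ and $9$, then $u$ and $v$ are conjugate.
\end{lemma}

\begin{proof}
Identify the letters with distinct positive integers, and read positions modulo $L$. Let $C_d$ be the group of complex $d$-th roots of unity. For $\zeta\in C_L$, put $U(\zeta)=\sum_j u_j\zeta^j$ and $V(\zeta)=\sum_jv_j\zeta^j$.

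For $1\le k\le9$ and positions $j_1,\dots,j_k$, we have
\[
\sum_{s=0}^{L-1}u_{j_1+s}\cdots u_{j_k+s}=\sum_P P_{j_1}\cdots P_{j_k}\occ(P,u),
\]
where $P$ ranges over the patterns whose letters occupy exactly the positions $\{j_1,\dots,j_k\}$. So the left-hand side does not change when $u$ is replaced by $v$. Let $\zeta_1,\dots,\zeta_k\in C_L$ have product $1$. Multiplying the left-hand side by $\zeta_1^{j_1}\cdots\zeta_k^{j_k}$ and summing over $j_1,\dots,j_k$ gives $L\,U(\zeta_1)\cdots U(\zeta_k)$. Therefore
\begin{equation}\label{eq:prod}
U(\zeta_1)\cdots U(\zeta_k)=V(\zeta_1)\cdots V(\zeta_k)\qquad\text{whenever }\zeta_1\cdots\zeta_k=1\text{ and }k\le9.
\end{equation}

Applied to $\zeta$ and $\zeta^{-1}$, this gives $|U(\zeta)|=|V(\zeta)|$. So $U$ and $V$ are nonzero on the same set $Z\subseteq C_L$. This set contains $1$, and if it contains one root of order $d$, it contains them all. Put $h=V/U$ on $Z$. By \eqref{eq:prod}, $h(1)=1$ and $h(\zeta^{-1})=h(\zeta)^{-1}$. Again by \eqref{eq:prod}, if two products of elements of $Z$ are equal and have at most nine factors between them, then the corresponding products of values of $h$ are equal.

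Let $Z^3$ be the set of products of three elements of $Z$. The case of six factors shows that $h(\zeta_1\zeta_2\zeta_3)=h(\zeta_1)h(\zeta_2)h(\zeta_3)$ is a well-defined extension of $h$ to $Z^3$. The case of nine factors shows that $h(\alpha\beta)=h(\alpha)h(\beta)$ whenever $\alpha,\beta,\alpha\beta\in Z^3$.

We claim that $C_d\subseteq Z^3$ if $Z$ contains a root $\zeta$ of order $d$. Let $m$ be an even integer. Modulo each prime dividing $d$ there is a residue different from both $0$ and $m$; for the prime $2$ this holds because $m$ is even. So there is an integer $t$ such that $t$ and $m-t$ are both coprime to $d$. Then $\zeta^t,\zeta^{m-t}\in Z$. Hence $\zeta^m=\zeta^t\cdot\zeta^{m-t}\cdot1$ and $\zeta^{m+1}=\zeta^t\cdot\zeta^{m-t}\cdot\zeta$ lie in $Z^3$, which proves the claim.

For each such $d$, the map $h$ is thus a homomorphism on $C_d$, so it has the form $\alpha\mapsto\alpha^{s_d}$ there. For two such orders $d$ and $e$, comparing on $C_d\cap C_e=C_{\gcd(d,e)}$ gives $s_d\equiv s_e\pmod{\gcd(d,e)}$. Choose $s$ with $s\equiv s_d\pmod d$ for all these $d$. Then $V(\zeta)=\zeta^sU(\zeta)$ on $Z$, and both sides vanish on the rest of $C_L$. Inverting the discrete Fourier transform gives $v_{j+s}=u_j$ for all $j$.
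\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:poly}]
Take a transducer for the relation, with $n$ states, and let $A$ consist of the letters appearing in it. The algorithm considers every $r\le9$, every choice of $a_1,\dots,a_r\in A$, and every substitution of integers from $\{1,\dots,162n\}$ for $x_1,\dots,x_r$ in the cycle morphism of $a_1,\dots,a_r$. This yields polynomially many morphisms over $\mathbb Q$. It answers YES if none of them separates an accepting run.

\emph{Correctness.} If the relation is conjugate, the answer is YES by \eqref{eq:trace}. Otherwise, by Lemmas~\ref{lem:nine} and~\ref{lem:count}, some cycle morphism $\mu$ of dimension $r\le9$ separates an accepting run. By Lemma~\ref{lem:short}, it separates one with fewer than $2n\cdot9^2=162n$ transitions. If $(u,v)$ is the label of this run, then $\tr\mu(u)-\tr\mu(v)$ is a nonzero polynomial of degree less than $162n$. Such a polynomial cannot vanish on all of $\{1,\dots,162n\}^r$, so the answer is NO.

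\emph{Complexity.} Fix one of the morphisms $\mu$ over $\mathbb Q$. For each state $q$ we keep a linearly independent set $B_q\subseteq\mathbb Q^{2r^2}$. At the start, $B_q=\{(I,I)\}$ if $q$ is initial, and $B_q=\emptyset$ otherwise. Whenever there are a transition from $p$ to $q$ with label $(a,b)$ and a vector $(X,Y)\in B_p$ such that $(X\mu(a),Y\mu(b))$ is outside the span of $B_q$, we add this new vector to $B_q$.

There are at most $162n$ additions. So each element of $B_q$ is the vector of a run from an initial state to $q$ with at most $162n$ transitions, and its entries have polynomially many bits. The computation therefore takes polynomial time. When it stops, induction on the length of runs shows that $B_q$ spans the vectors of all runs from an initial state to $q$. Hence $\mu$ separates an accepting run if and only if $\tr X\neq\tr Y$ for some final state $q$ and some $(X,Y)\in B_q$.
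\end{proof}

\section{Conclusion}\label{sec:conclusion}

Conjugacy of a rational relation is decidable because non-conjugate words are told apart by traces of matrices much smaller than the words themselves. The argument works directly on a transducer and needs no normal form for expressions and no theory of periodicity. We have not tried to optimise the exponent in Theorem~\ref{thm:poly}, which is large.

Lemmas~\ref{lem:halving}, \ref{lem:count} and~\ref{lem:nine} concern words alone. They may therefore also be of use for the two-way and polyregular versions of the problem raised in \cite{AMS}, which we do not treat here.

\end{document}
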